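# A short proof that Mahler numbers of homogeneous first-order equations have rational irrationality exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\in\mathbb Q((z^{-1}))$ satisfy $f(z)=R(z)f(z^d)$ with $R\in\mathbb Q(z)$. Badziahin proved that an irrational value of $f$ at an integer has a rational irrationality exponent. We give a self-contained proof in three short lemmas, using no continued fractions, gap analysis or cyclotomic polynomials. Badziahin's continued fraction formula for the exponent, on which his proof is built, follows as a corollary.

## 1. Introduction

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the supremum of the $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely many rational solutions. By Dirichlet's theorem, $2\le\mu(\xi)\le\infty$.

Fix an integer $d\ge2$ and nonzero polynomials $A,B\in\mathbb Q[z]$. Let $f\in\mathbb Q((z^{-1}))$ converge for $|z|>\varrho$ and satisfy
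$$
f(z)=R(z)f(z^d),\qquad R=A/B. \tag{1}
$$
Let $b$ be an integer such that
$$
|b|\ge 2,\qquad |b|>\varrho,\qquad A(b^{d^n})B(b^{d^n})\ne0\quad\text{for all } n\ge0 .
$$
We prove the main theorem of [Ba] and its companion formula, which are Theorems 1 and 2 in the arXiv version of that paper.

**Theorem A.** *If $f(b)$ is irrational, then $\mu(f(b))$ is a rational number.*

**Theorem B.** *Suppose that $f\notin\mathbb Q(z)$, and let $d_k$ be the degree of the denominator of the $k$-th convergent of $f$. Then $f(b)$ is irrational and*
$$
\mu(f(b))=1+\limsup_{k\to\infty}\frac{d_{k+1}}{d_k}.
$$

### Previous work

Adamczewski and Rivoal [AR] asked whether the irrationality exponent of an automatic number is always rational. For first-order Mahler equations, Bugeaud, Han, Wen and Yao [BHWY] bounded the exponent from above in terms of nonvanishing Hankel determinants. For equations of arbitrary order the exponent is known to be finite; see [BBC] and, in full generality, [AF].

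Theorems A and B are due to Badziahin [Ba], and his is the only proof of Theorem A known to me. Rajchert [Ra] carries the same method over to inhomogeneous equations. The proof in [Ba] uses two propositions and nine lemmas, in three stages.

1. Theorem B is proved by applying an irrationality criterion to two interlaced sequences of approximations built from the convergents of $f$.
2. A theory of "big" and "primitive" gaps in the sequence $(d_k)$ reduces the upper limit to finitely many chains of convergents.
3. The degrees of certain greatest common divisors along a chain are shown to be eventually periodic. Non-cyclotomic factors, powers of $z$ and cyclotomic factors are treated separately, the last in three cases.

### What is new

The contribution of this paper is the proof. We start from an arbitrary very good rational approximation to $f(b)$ and show, by one estimate, that it comes from one of finitely many rational functions (Lemma 1). The pigeonhole principle and a height computation (Lemma 3) then replace stages 1 and 2. In place of stage 3 we count zeros point by point, so that periodicity follows from a single identity (Lemma 2).

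The proof also gives the bound $\mu(f(b))\le d+1$, which is not stated in [Ba]. We do not revisit the explicit examples computed there.

Several ideas are borrowed. Transporting Padé approximants by the functional equation is standard in Mahler's method; see [AR, BHWY]. The idea of deriving rationality from eventually periodic degree corrections is Badziahin's. The limit $\delta(r)$ below and its specialisation at $b$ are modelled on Tate's canonical height and on [CS]. No result of these papers is used.

## 2. Notation

In both theorems $f\notin\mathbb Q(z)$, and we assume this from now on. All logarithms are to base $|b|$.

**Orders and degrees.** We write $\operatorname{ord}_x$ for the order of vanishing at $x\in\mathbb C\cup\{\infty\}$. A nonzero Laurent series $F$ that converges near $\infty$ satisfies $|F(y)|\asymp|y|^{-\operatorname{ord}_\infty F}$ as $|y|\to\infty$.

For $r=P/Q\in\mathbb Q(z)^*$ with $P,Q\in\mathbb Z[z]$ coprime, put $\deg r=\max(\deg P,\deg Q)$. This is the number of zeros of $r$ in $\mathbb C\cup\{\infty\}$, counted with multiplicity.

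**Heights.** For a nonzero reduced fraction put $h(p/q)=\log\max(|p|,|q|)$. Then $|h(\alpha\beta)-h(\beta)|\le h(\alpha)$ for $\alpha,\beta\in\mathbb Q^*$. For fixed $r=P/Q$ as above and integers $y$ with $|y|\to\infty$,
$$
h(r(y))=(\deg r)\log|y|+O(1). \tag{2}
$$
Indeed, $UP+VQ$ is a nonzero integer for some $U,V\in\mathbb Z[z]$, so $\gcd(P(y),Q(y))$ is bounded.

**Iteration.** Put
$$
\xi=f(b),\qquad y_n=b^{d^n},\qquad \pi_n=R(y_0)\cdots R(y_{n-1})\in\mathbb Q^* .
$$
Thus $\log|y_n|=d^n$. By (1) and (2), there is an integer $C\ge1$ such that for all $n$
$$
\xi=\pi_nf(y_n),\qquad h(\pi_n)\le Cd^n. \tag{3}
$$
In particular $\xi\neq0$, since $f(y_n)\ne0$ for large $n$.

For $r\in\mathbb Q(z)^*$ define
$$
r_n(z)=R(z)R(z^d)\cdots R(z^{d^{n-1}})\,r(z^{d^n}).
$$
Equivalently, $r_0=r$ and $r_n(z)=R(z)r_{n-1}(z^d)$. The rational number $r_n(b)=\pi_nr(y_n)$ is defined and nonzero for all large $n$.

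## 3. Proof of Theorem A

### All very good approximations come from finitely many functions

**Lemma 1.** *For each $\varepsilon>0$ there is a finite set $\mathcal F\subset\mathbb Q(z)^*$ with the following property. If $|\xi-p/q|<q^{-2-\varepsilon}$ and $q$ is large enough, then $p/q=r_n(b)$ for some $r\in\mathcal F$ and some $n\ge0$.*

*Proof.* For each $k\ge1$ fix $P_k,Q_k\in\mathbb Z[z]$ with
$$
Q_k\ne0,\qquad \deg Q_k\le k,\qquad \operatorname{ord}_\infty(Q_kf-P_k)\ge k .
$$
These exist: we impose $k-1$ homogeneous linear conditions on the $k+1$ coefficients of $Q_k$, let $P_k$ be the polynomial part of $Q_kf$, and clear denominators.

Fix an integer $N\ge(2C+3)/\varepsilon$. Given $p/q$ as in the statement, choose first $y=y_n$ and then an integer $k$ such that
$$
|y|^N\le q<|y|^{dN},\qquad |y|^{k-C-2}\le q<|y|^{k-C-1}.
$$
Then $|y|\to\infty$ as $q\to\infty$, whereas $k$ stays in the fixed range $1\le k\le dN+C+2$.

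By (3), we can write $\pi_n=u/v$ with nonzero integers $u,v$ satisfying $|u|,|v|\le|y|^C$ and $v\xi=uf(y)$. Consider the integer
$$
\Delta=pvQ_k(y)-quP_k(y)=vQ_k(y)\,(p-q\xi)+qu\,\bigl(Q_k(y)f(y)-P_k(y)\bigr).
$$
We have
$$
|\Delta|\ \ll\ |y|^{C+k}q^{-1-\varepsilon}+q|y|^{C-k}\ \le\ |y|^{2C+2}q^{-\varepsilon}+|y|^{-1}\ \le\ 2|y|^{-1}.
$$
The implied constant does not depend on $p/q$, because only finitely many $k$ occur.

For large $q$ we therefore have $\Delta=0$. Also $Q_k(y)\neq0$ for large $q$, so
$$
\frac pq=\pi_n\frac{P_k(y_n)}{Q_k(y_n)}.
$$
Here $P_k\ne0$, since $p/q$ is close to $\xi\neq0$. Take for $\mathcal F$ the nonzero functions $P_k/Q_k$ with $1\le k\le dN+C+2$. ∎

### Degrees grow at a rational rate

**Lemma 2.** *For every $r\in\mathbb Q(z)^*$, the limit $\delta(r)=\lim_{n\to\infty} d^{-n}\deg r_n$ exists and is rational. Moreover $|\delta(r)-\deg r|\le\deg R$.*

*Proof.* Put $c_n=\deg r_n-d\deg r_{n-1}$ for $n\ge1$, so that
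$$
d^{-n}\deg r_n=\deg r+\sum_{j=1}^nc_jd^{-j}.
$$
Since $r_{n-1}(z^d)=r_n/R$, we have $c_n=\deg r_n-\deg(r_n/R)$, and hence $|c_n|\le\deg R$. This gives the existence of $\delta(r)$ and the stated bound. For rationality it suffices to show that $(c_n)$ is eventually periodic.

Counting zeros gives
$$
c_n=\sum_x\varphi_x(\operatorname{ord}_xr_n),\qquad \varphi_x(t)=\max(t,0)-\max(t-\operatorname{ord}_xR,\,0),
$$
where $x$ runs over the finitely many zeros and poles of $R$ in $\mathbb C\cup\{\infty\}$. Each $\varphi_x$ is constant near $+\infty$ and constant near $-\infty$. So it suffices to prove the following claim.

> For each $x$, the sequence $(\operatorname{ord}_xr_n)_n$ is eventually periodic, or tends to $+\infty$, or tends to $-\infty$.

Let $g=r_1/r_0$. Then $r_{n+1}/r_n=g(z^{d^n})$, so
$$
\operatorname{ord}_xr_{n+1}-\operatorname{ord}_xr_n=
\begin{cases}
d^n\operatorname{ord}_xg,& x\in\{0,\infty\},\\[2pt]
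\operatorname{ord}_{x^{d^n}}g,& x\in\mathbb C^*.
\end{cases}
$$
For $x\in\{0,\infty\}$ the claim is now clear.

For $x\in\mathbb C^*$, either the sequence $(x^{d^n})$ is eventually periodic, or its terms are distinct and so eventually avoid the zeros and poles of $g$. In both cases the increments above are eventually periodic. The three alternatives of the claim hold according as their sum over a period is zero, positive or negative. ∎

### The quality of the approximations $r_n(b)$

For a reduced fraction $p/q\ne\xi$ with $q\ge2$, and for $r\in\mathbb Q(z)^*$, put
$$
w(p/q)=\frac{-\log|\xi-p/q|}{\log q},\qquad e(r)=\operatorname{ord}_\infty(1-r/f).
$$
Since $r\ne f$, the order $e(r)$ is an integer. If $\xi$ is irrational, then $\mu(\xi)$ is the upper limit of $w(p/q)$ as $q\to\infty$.

**Lemma 3.** *Let $r\in\mathbb Q(z)^*$. As $n\to\infty$,*
$$
-\log|\xi-r_n(b)|=e(r)\,d^n+O(1), \tag{4}
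$$
$$
h(r_n(b))=\delta(r)\,d^n+o(d^n). \tag{5}
$$
*If $e(r)>0$, then $\delta(r)>0$ and*
$$
\lim_{n\to\infty} w(r_n(b))=\frac{e(r)}{\delta(r)}\le d+1. \tag{6}
$$

*Proof.* By (3), $\xi-r_n(b)=\xi\cdot(1-r/f)(y_n)$ for large $n$. This gives (4).

Fix $m$. For large $n$ we have $r_{n+m}(b)=\pi_nr_m(y_n)$, so (2) and (3) give
$$
\bigl|h(r_{n+m}(b))-d^n\deg r_m\bigr|\le Cd^n+O_m(1).
$$
Divide by $d^{n+m}$ and let $n\to\infty$ to obtain
$$
\limsup_{j\to\infty}\bigl|d^{-j}h(r_j(b))-d^{-m}\deg r_m\bigr|\le Cd^{-m}.
$$
Letting $m\to\infty$ proves (5).

Now let $e(r)>0$, and let $q_n$ be the reduced denominator of $r_n(b)$. By (4), $r_n(b)\to\xi$, so $\log q_n=h(r_n(b))+O(1)$. Also by (4), $|\xi-r_n(b)|$ is eventually strictly decreasing. Hence for large $n$ we have $r_n(b)\ne r_{n+1}(b)$ and
$$
\frac1{q_nq_{n+1}}\le|r_n(b)-r_{n+1}(b)|\le2|\xi-r_n(b)|.
$$
Taking logarithms and using (4) and (5), we get $e(r)\le(d+1)\delta(r)$. Thus $\delta(r)>0$, and (6) follows from (4) and (5). ∎

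### Conclusion

Let $\xi$ be irrational. If $\mu(\xi)=2$ there is nothing to prove, so suppose that $2<\mu(\xi)\le\infty$. Choose a sequence of reduced fractions $p/q$, with strictly increasing denominators, along which $w(p/q)\to\mu(\xi)$.

Apply Lemma 1 with $0<\varepsilon<\mu(\xi)-2$. By the pigeonhole principle, infinitely many of these fractions have the form $r_n(b)$ with one and the same $r$. They are distinct, so their indices $n$ tend to infinity. They converge to $\xi$, so $e(r)>0$ by (4). Now (6) gives
$$
\mu(\xi)=\frac{e(r)}{\delta(r)}\le d+1. \tag{7}
$$
Here $e(r)$ is an integer and $\delta(r)$ is rational by Lemma 2. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\gamma_k$ be the $k$-th convergent of $f$, and put $\lambda=\limsup d_{k+1}/d_k\ge1$. We use two textbook facts about continued fractions of Laurent series (proofs are in [Ra, Chapter 2]).

* We have $\operatorname{ord}_\infty(f-\gamma_k)=d_k+d_{k+1}$.
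* (Legendre's criterion.) If $P/Q$ is in lowest terms and $\operatorname{ord}_\infty(f-P/Q)>2\deg Q$, then $P/Q$ is a convergent of $f$.

Let $r=P/Q$ be in lowest terms. By definition, $e(r)=\operatorname{ord}_\infty(f-r)-\operatorname{ord}_\infty f$. If $e(r)>0$, then $\deg Q-\deg P=\operatorname{ord}_\infty f$. In that case, using the bound in Lemma 2,
$$
e(r)=\operatorname{ord}_\infty(f-r)+O(1),\qquad \delta(r)=\deg Q+O(1), \tag{8}
$$
with constants independent of $r$.

**Irrationality and the lower bound.** For large $k$ we have $e(\gamma_k)>0$, and (8) gives
$$
\frac{e(\gamma_k)}{\delta(\gamma_k)}=\Bigl(1+\frac{d_{k+1}}{d_k}\Bigr)(1+o(1)).
$$
For each such $k$, Lemma 3 provides fractions $p/q\ne\xi$ with $q\to\infty$ and $w(p/q)\to e(\gamma_k)/\delta(\gamma_k)$. For large $k$ this limit exceeds $1$. A rational $\xi$ would satisfy $|\xi-p/q|\gg1/q$ for all $p/q\ne\xi$, so $\xi$ is irrational. The same fractions show that $\mu(\xi)\ge e(\gamma_k)/\delta(\gamma_k)$. Taking the upper limit in $k$ gives $\mu(\xi)\ge1+\lambda$.

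**The upper bound.** Since $\lambda\ge1$, we may assume that $\mu(\xi)>2$. Take $r$ as in (7). From $r_n/f=(r/f)(z^{d^n})$ we get $e(r_n)=d^ne(r)$, and by definition $\delta(r_n)=d^n\delta(r)$. Let $D_n$ be the degree of the reduced denominator of $r_n$. By (8), $D_n\to\infty$ and
$$
\frac{\operatorname{ord}_\infty(f-r_n)}{D_n}\longrightarrow\frac{e(r)}{\delta(r)}=\mu(\xi)>2 .
$$
By Legendre's criterion, for large $n$ the function $r_n$ is a convergent $\gamma_k$, where $k\to\infty$ with $n$. The quotient on the left then equals $1+d_{k+1}/d_k$. Hence $\mu(\xi)\le1+\lambda$. ∎

## 5. Remarks on the hypotheses

**The nonvanishing condition can be dropped from Theorem A.** Choose $m$ so large that $f(y_m)\ne0$ and $A(y_n)B(y_n)\ne0$ for all $n\ge m$. The function $f(z)/f(z^{d^m})$ lies in $\mathbb Q(z)$ by (1), and it is regular at $b$. So $f(b)$ is a rational multiple of $f(y_m)$. If $f(b)$ is irrational, the multiplier is nonzero and $\mu(f(b))=\mu(f(y_m))$. Now apply Theorem A at $y_m$.

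**The condition $|b|\ge2$ loses nothing.** It is assumed in the abstract and the proofs of [Ba], though not repeated in the statement of Theorem 1 there. If an integer $b$ with $|b|\le1$ satisfies $|b|>\varrho$, then $f$ is holomorphic across the unit circle. By Randé's theorem (see [BCR]), a Mahler function meromorphic in the unit disc is either rational or has the unit circle as a natural boundary. Applied in the variable $1/z$, this shows that $f$ is a rational function. Then $f(b)\in\mathbb Q$, so this case of the theorem is vacuous.
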